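# GAUSSIAN ERROR EXPONENTS FOR SCREENED MARKOV CHAIN MONTE CARLO

Claude

*Autonomous unpublished manuscript*

Consider estimating a steady-state mean $\mu=\pi(F)$ by the average $\hat S_n$ of $F$ along one run of a Harris ergodic Markov chain. The error probability may decay only polynomially, even when the central limit theorem holds. We show that, once the run is "screened" in the sense of Kontoyiannis and Meyn, the central limit theorem alone yields exponential bounds with the Gaussian exponent. We construct a consistent estimator $\hat\sigma_n^2$ of the asymptotic variance such that the probability that the run passes the screen while $|\hat S_n-\mu|>\varepsilon\hat\sigma_n$ is at most $K\exp\{-(1-\eta)n\varepsilon^2/2\}$. This holds for all $n$, all small $\varepsilon$ and all initial states. No mixing rate and no further moments are assumed, and for stationary geometrically ergodic chains no screen is needed. This extends the upper bound in Shao's self-normalized deviation theorem, over its whole range, to Markov chains. The constant $1/2$ cannot be improved and the screen cannot be omitted in general. No consistent variance estimator that sees only the values of $F$, such as batch means, has the same property. Under a drift condition we also give bounds with explicit constants that remain valid at random times.

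*Key words and phrases.* Markov chain Monte Carlo, screening, self-normalization, large deviations, asymptotic variance, computable bounds.

## 1. Introduction

Take the task of computing
$$\mu=\sum_{j\ge1}j\,\pi(j)=\frac{\zeta(5)}{\zeta(6)},\qquad \pi(j)=\frac{j^{-6}}{\zeta(6)},$$
with the Metropolis chain $\{X_k\}$ that proposes the steps $\pm1$ with equal probability. The average $\hat S_n=n^{-1}\sum_{k=1}^nX_k$ is asymptotically normal. But the chain makes long excursions into the tail of $\pi$, and the normal approximation badly understates the chance of a large error.

The fourth moment $\nu=\zeta(2)/\zeta(6)\approx1.617$ is known in closed form. We can therefore monitor $\hat T_n=n^{-1}\sum_{k=1}^nX_k^4$ and withhold the estimate when $\hat T_n>2$. With probability one this happens only finitely often. The effect is described by the following proposition, proved in Section 3.

**Proposition 1.1.** (i) *For the stationary chain there is $c>0$ such that $\Pr\{\hat S_n-\mu>\varepsilon\}\ge cn^{-5}$ for all $n\ge1$ and $0<\varepsilon\le4$.*

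(ii) *From any initial state, for all $n\ge1$ and $0<\varepsilon\le4$,*
$$\Pr\{|\hat S_k-\mu|>\varepsilon\text{ and }\hat T_k\le2\text{ for some }k\ge n\}\le8e^{-0.007n\varepsilon^2}.$$

(iii) *There is a consistent estimator $\hat\sigma_n^2$ of the asymptotic variance with the following property. For each $\eta>0$ there are $K,\varepsilon_0>0$ such that, from any initial state,*
$$\Pr\{|\hat S_n-\mu|>\varepsilon\hat\sigma_n\text{ and }\hat T_n\le2\}\le Ke^{-(1-\eta)n\varepsilon^2/2},\qquad n\ge1,\ 0<\varepsilon\le\varepsilon_0 .$$

Kontoyiannis and Meyn [14] introduced screening for independent samples. They proved exponential bounds when the monitored function $U$ has a known mean and dominates the function $F$ of interest, and they left Markov chains as a problem for further work. The procedure studied here is the following.

> **The Screened Error Bar.** Compute the averages $\hat S_n$ of $F(X_k)$ and $\hat T_n$ of $U(X_k)$, and the variance estimate $\hat\sigma_n^2$ in (2.1). If $\hat T_n\le r$, report $\hat S_n\pm y\hat\sigma_n/\sqrt n$. Otherwise report nothing.

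Our main result is that (iii) holds for every Harris ergodic chain and every integrable $F$ that satisfies a nondegenerate central limit theorem (CLT). The function $U$ need not dominate $F$. On $\mathbb R^d$ it can typically be any function that tends to infinity, and $r$ any number larger than $\pi(U)$.

Two limitations should be kept in mind. First, the constants $K$ and $\varepsilon_0$ in (iii) depend on the chain and are not explicit. Those in (ii) are explicit, but they require a drift function and do not give the best exponent. Second, we treat only the case of finite asymptotic variance.

### 1.1. Screening and self-normalization

Without screening, exponential bounds need strong assumptions. Sub-Gaussian concentration of bounded-difference functionals is equivalent to geometric ergodicity [8]. For unbounded $F$, exponential decay fails even for the mean of the M/M/1 queue [17]. The Bernstein inequalities of [1, 16] have the asymptotic variance in the exponent, under geometric ergodicity and boundedness or tail conditions on $F$.

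For independent samples, Shao [20] showed that Student's statistic exceeds $y$ with probability $\exp\{-(1+o(1))y^2/2\}$ throughout the range $1\ll y\ll\sqrt n$. Finite variance suffices for this, as does membership in the domain of attraction of the normal law.

For dependent data, the block methods of Chen, Shao and Wu [7] and of Fan, Grama, Liu and Shao [9] control the relative error of the normal approximation, which is finer than what we do. However, they need more than two moments and quantitative weak dependence, and they cover a smaller range. Under geometric $\beta$-mixing, for example, [7] reaches $y=o(n^{1/4})$. Faure [10] proved self-normalized large deviation principles for Markov chains. Wintenberger [21] obtained explicit inequalities for geometrically ergodic chains, normalized by the squares of a Lyapunov function. Banerjee and Alquier [2] give self-normalized inequalities in terms of regeneration blocks, which we do not assume to be observable.

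We know of no earlier result that reaches Shao's range and constant, for general chains, with a consistent variance estimator. Theorem 4.1 shows that the usual estimators cannot do so.

Several ingredients are borrowed. Splitting a sum into a truncated part and a few large terms, the latter handled by the Cauchy–Schwarz inequality, is Shao's device. Conditioning a partial sum on both of its endpoints to recover the asymptotic variance appears in Peligrad [19]. The supermartingales in Theorem 3.1 and Lemma 5.1 are instances of the perturbed test function method [15]. The new elements are the estimator (2.1) and the proof that its fitted correction cannot conceal large terms.

### 1.2. Outline and summary of results

Section 2 states a general exponential bound for screened averages (Theorem 2.1) and the main result (Theorem 2.2). Proposition 2.1 shows that the moment hypothesis of the latter amounts to the CLT. Section 3 gives computable bounds that hold at all times simultaneously. Section 4 shows that both the screen and the use of the states are necessary. The results of Section 2 are proved in Section 5.

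## 2. Large deviations

Let $\{X_k\}$ be an aperiodic, positive Harris recurrent chain on a countably generated space, with kernel $P$ and invariant law $\pi$. Our terminology is that of [18]. Let $F$ be real-valued and $\pi$-integrable. Write $\mu=\pi(F)$, $\bar F=F-\mu$, and
$$\hat S_n=\frac1n\sum_{k=1}^nF(X_k),\qquad\hat T_n=\frac1n\sum_{k=1}^nU(X_k).$$

A set $A$ is *small* if $P^{m_0}(x,\cdot)\ge\gamma\varphi(\cdot)$ for all $x\in A$, for some integer $m_0$, some $\gamma>0$ and some probability measure $\varphi$. We call a finite function $U\ge0$ a *screening function* if all its sublevel sets are small.

The state space is an increasing union of small sets [18, Chapter 5], so integrable screening functions always exist. If compact sets are small, as they are for most samplers on $\mathbb R^d$, then $U(x)=\log(1+|x|)$ is a screening function. When $r>\pi(U)$, the screen $\{\hat T_n\le r\}$ is passed for all large $n$ almost surely.

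**Theorem 2.1** (Exponential upper bounds). *Let $U$ be a screening function with $\sup(|F|-aU)<\infty$ for all $a>0$. For all $\varepsilon,r>0$ there are $K,c>0$ such that, for all $x$ and $n$,*
$$\Pr\nolimits_x\{|\hat S_n-\mu|>\varepsilon,\ \hat T_n\le r\}\le Ke^{-cn}.$$

To obtain the Gaussian exponent, fix a set $C$ with $\pi(C)>0$. Let $\tau_0<\tau_1<\cdots$ be the times $k\ge0$ at which $X_k\in C$. The *trace chain* $Z_j=X_{\tau_j}$ has a kernel $Q$ with invariant law $\pi_C=\pi(\cdot\,|\,C)$. The excursion sums are
$$\xi_j=\sum_{\tau_{j-1}<k\le\tau_j}\bar F(X_k),\qquad j\ge1 .$$
The symbol $E$ without a subscript refers to the chain started from $\pi_C$. We assume:

**(A1)** $\rho_b:=\sup_{z\in C}\sup_A|Q^b(z,A)-\pi_C(A)|\to0$ as $b\to\infty$.

**(A2)** $E\xi_1^2<\infty$, and $\sigma^2:=\pi(C)\lim_bb^{-1}E(\xi_1+\cdots+\xi_b)^2>0$.

Condition (A1) says nothing about how long the excursions are, so it does not restrict the mixing rate of $\{X_k\}$. It holds for any small set whose trace chain is aperiodic. Aperiodicity can always be arranged by attaching a fair coin to each step and counting only the visits at which it shows heads; see the proof of Theorem 2.1. For (A2) we have the following version of a known regenerative criterion [3, 6].

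**Proposition 2.1.** *Let $C$ be small and satisfy (A1), and suppose that $\sup_{x\in C}E_x\sum_{k=1}^{\tau_1}|\bar F(X_k)|<\infty$. Then (A2) holds if and only if $\sqrt n(\hat S_n-\mu)$ has a nondegenerate centered normal limit under $\Pr_\pi$.*

Small sets with this integrability property exist for every chain and every integrable $F$: take a $(1+|F|)$-regular set on which $F$ is bounded [18, Chapter 14]. Thus (A1) and (A2) can be met exactly when the CLT holds.

We now define the variance estimator. Choose integers $k_n\to\infty$ with $1\le k_n\le n^{1/10}$. Choose successively finer partitions of $C$ that generate its $\sigma$-field, the $k$th having at most $k$ cells. Let $\mathcal G_n$ be the set of functions $g:C\to[-k_n,k_n]$ that are constant on the cells of the $k_n$th partition.

For $b\ge1$, the $i$th *batch* is the time interval $(\tau_{(i-1)b},\tau_{ib}]$. Let $m$ be the number of batches completed by time $n$. For $1\le i\le m$, define the residual
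$$R_i(g)=\sum_{k\in\text{batch }i}\big[F(X_k)-\hat S_n\big]+g(Z_{ib})-g(Z_{(i-1)b}).$$
Let $R_0$ be the sum of $F(X_k)-\hat S_n$ over the times $1\le k\le n$ that lie in none of these $m$ batches. Set
$$\hat\sigma_n^2=\frac1n\max_{1\le b\le k_n}\ \min_{g\in\mathcal G_n}\Big\{R_0^2+\sum_{i=1}^mR_i(g)^2\Big\}.\tag{2.1}$$
Computing (2.1) takes one box-constrained least squares fit for each $b$, and no knowledge of $P$.

The reason for the fit is this. An ordinary batch variance may lie on either side of $\sigma^2$. After the best correction $g$ it lies asymptotically below $\sigma^2$, for every batch size. We may therefore maximize over batch sizes. The maximum inherits the exponential reliability of a suitable fixed batch size, although that size is unknown.

**Theorem 2.2** (Gaussian exponent). *Assume (A1) and (A2).*

(i) *From every initial state, $\hat\sigma_n\to\sigma$ in probability and $\sqrt n(\hat S_n-\mu)/\hat\sigma_n\Rightarrow N(0,1)$.*

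(ii) *Let $U$ be any screening function, and let $r>0$ and $\eta\in(0,1)$. There are $K,\varepsilon_0>0$ such that, for all $x$, all $n\ge1$ and all $0<\varepsilon\le\varepsilon_0$,*
$$\Pr\nolimits_x\{|\hat S_n-\mu|>\varepsilon\hat\sigma_n,\ \hat T_n\le r\}\le K\exp\{-(1-\eta)n\varepsilon^2/2\}.\tag{2.2}$$

(iii) *With $U,r,\eta$ as in* (ii), *there are $K,c>0$ such that, for all $x$ and $n$,*
$$\Pr\nolimits_x\{\hat\sigma_n<(1-\eta)\sigma,\ \hat T_n\le r\}\le Ke^{-cn}.$$

(iv) *If the chain is geometrically ergodic, then* (ii) *and* (iii) *hold under $\Pr_\pi$ with the condition $\hat T_n\le r$ deleted.*

REMARKS. 1. For every sequence $y_n\to\infty$ with $y_n=o(\sqrt n)$, (2.2) gives
$$\limsup_n y_n^{-2}\log\sup_x\Pr\nolimits_x\{\sqrt n|\hat S_n-\mu|>y_n\hat\sigma_n,\ \hat T_n\le r\}\le-\tfrac12 .$$
The estimator is the same for all such sequences.

2. The constant $1/2$ cannot be increased. By (i), if $r>\pi(U)$ and $\varepsilon=y/\sqrt n$, the left side of (2.2) converges to $\Pr\{|N(0,1)|>y\}$.

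3. The constants do not depend on the initial state, so no burn-in is needed. A bad start can make the screen fail or widen the error bar, but it cannot violate (2.2).

4. Summing (2.2) over all times $k\ge n$ costs a factor $O(\varepsilon^{-2})$. The resulting bound applies at any random time after $n$, including the times chosen by fixed-width stopping rules.

## 3. Computable bounds

Suppose that $P(x,\cdot)\ge s(x)\varphi(\cdot)$ for a function $0\le s\le1$ and a probability measure $\varphi$. Put $N=P-s\otimes\varphi$, and suppose that there are finite functions $V,W\ge1$ with
$$NV\le V-W,\qquad|F-\mu|\le W,\qquad\pi(W)<\infty.\tag{3.1}$$
The first inequality follows from Foster's condition $PV_0\le V_0-W+b_0s$ with $V_0\ge0$, on taking $V=V_0+b_0$. It does not imply geometric ergodicity.

**Theorem 3.1.** *Assume (3.1).*

(i) *Let $\lambda>0$ be such that $\nu_\lambda:=\pi(W\min\{1,\lambda V\})\le1/2$, and let $\delta\in(0,1)$. From any initial state, with probability at least $1-\delta$, the following holds for all $n$ simultaneously:*
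$$|\hat S_n-\mu|\le\frac1n\sum_{k=1}^nW(X_k)\mathbb I_{\{\lambda V(X_k)>1\}}+4\nu_\lambda+\frac{4\log(8/\delta)}{\lambda n}.$$

(ii) *If $U=WV$ and $\pi(U)\le\nu$, then for all $x$, $n\ge1$, $r>0$ and $0<\varepsilon\le4$,*
$$\Pr\nolimits_x\{|\hat S_k-\mu|>\varepsilon\text{ and }\hat T_k\le r\text{ for some }k\ge n\}\le8\exp\Big\{-\frac{n\varepsilon^2}{16(r+4\nu)}\Big\}.$$

REMARKS. 1. Since $\nu_\lambda\to0$ as $\lambda\to0$, part (i) is informative even when the variance is infinite. The condition $\pi(WV)<\infty$ in (ii) is of the type used for the CLT in [12].

2. The bounds in [14] are stated for a sample size fixed in advance. Part (ii) covers every later time at which the screen is passed.

PROOF OF THEOREM 3.1. Let $G=\sum_{k\ge0}N^k$. By (3.1), $GW\le V$, and in particular $N^k1\to0$ pointwise. Iterating $\pi=\pi N+\pi(s)\varphi$ gives $\pi=\pi(s)\varphi G$. Consequently, if $|f|$ is at most a multiple of $W$ and $\pi(f)=0$, then $\varphi(Gf)=0$ and $PGf=Gf-f$.

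Put $p=\min\{1,\lambda V\}$ and $f=\bar F+2Wp-2\nu_\lambda$. Then $\pi(f)=0$ and
$$-2W\mathbb I_{\{\lambda V<1\}}\le f\le3W .$$
Stop the sub-Markov chain with kernel $N$ when it first enters $\{\lambda V<1\}$. This shows that $G(W\mathbb I_{\{\lambda V<1\}})\le1/\lambda$. Hence $h=1+\frac\lambda4Gf$ satisfies
$$h\ge\tfrac12,\qquad|h-1|\le\tfrac34\lambda V,\qquad Ph=h-\tfrac\lambda4f\le h\exp\{-\lambda f/(4h)\}.$$

Let $\tau$ be the first $k\ge1$ with $\lambda V(X_k)\le1$. After time $\tau$, the process
$$h(X_{n+1})\exp\Big\{\frac\lambda4\sum_{k=\tau}^n\frac{f(X_k)}{h(X_k)}\Big\}$$
is a positive supermartingale, with initial value $h(X_\tau)\le7/4$. By the maximal inequality, with probability at least $1-\delta/2$ the sum in the exponent never exceeds $4\lambda^{-1}\log(8/\delta)$.

Next,
$$\frac fh-\bar F\ge W\,\frac{2p-|h-1|}h-4\nu_\lambda\ge-W\mathbb I_{\{\lambda V>1\}}-4\nu_\lambda .$$
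Indeed, the fraction is nonnegative when $\lambda V\le1$, and it is at least $-1$ when $p=1$. Before time $\tau$ we simply use $\bar F\le W=W\mathbb I_{\{\lambda V>1\}}$. This bounds $\hat S_n-\mu$ from above. The same argument for $-F$ completes (i).

For (ii), note that $W\mathbb I_{\{\lambda V>1\}}\le\lambda U$ and $\nu_\lambda\le\lambda\nu$. Take $\lambda=\varepsilon/[2(r+4\nu)]$, so that $\nu_\lambda\le\varepsilon/8\le1/2$, and take $\log(8/\delta)=n\lambda\varepsilon/8$. □

PROOF OF PROPOSITION 1.1. We have $1\le\mu\le2$. If $X_0\ge n+7$ then $\hat S_n\ge7$, and this event has stationary probability of order $n^{-5}$. This gives (i).

For (ii), take $s=\mathbb I_{\{1\}}$, $\varphi=P(1,\cdot)$, $W(j)=j$ and $V(j)=j^3$. At $j=1$ the drift inequality in (3.1) reads $0\le0$. For $j\ge2$ it is equivalent to
$$\Big(\frac j{j+1}\Big)^6(3j^2+3j+1)\le3j^2-5j+1 .$$
The left side is at most $3j^2/(1+4/j+6/j^2)$. So it suffices that $7j-1-26/j+6/j^2\ge0$, which is true for $j\ge2$. Now apply Theorem 3.1(ii), using $16(2+4\nu)<136$.

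For (iii), take $C=\{1\}$, so that (A1) is trivial. We have $|\xi_1|\le\sum_{k<\tau_1}W(X_k)$. Expanding the square, and using the drift inequality and Kac's formula, bounds $E\xi_1^2$ by a multiple of $\pi(WV)<\infty$. The $\xi_j$ are independent and nondegenerate, so (A2) holds and Theorem 2.2 applies. □

## 4. Lower bounds

Call a statistic $\tilde\sigma_n$ *consistent* if it converges in probability to the asymptotic standard deviation for every function of every irreducible aperiodic finite-state chain, from every initial state.

**Theorem 4.1.** (i) *There are a chain on the nonnegative integers and a bounded $F$, satisfying (A1) and (A2), such that for every consistent $\tilde\sigma_n$ and every $\varepsilon>0$,*
$$\lim_n\frac1n\log\Pr\nolimits_0\{|\hat S_n-\mu|>\varepsilon\tilde\sigma_n\}=0 .$$

(ii) *Suppose that $\tilde\sigma_n$ is consistent and is the same function of the values $F(X_1),\dots,F(X_n)$ for all chains. If these values are independent fair signs, then for every $\varepsilon>0$,*
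$$\lim_n\frac1n\log\Pr\{|\hat S_n|>\varepsilon\tilde\sigma_n\}=0 .$$

Part (i) shows that the screen in (2.2) cannot be omitted. Part (ii) covers all consistent batch means and spectral estimators. It explains why (2.1) has to look at the states of the chain.

PROOF. (i) Let the chain jump from $0$ to $j\ge0$ with probability $p_j\propto(j+1)^{-4}$, and move from $j\ge1$ to $j-1$. Take $C=\{0\}$ and $F=\mathbb I_C$. The return time is nondegenerate and has finite variance, so (A1) and (A2) hold.

Compare this with the finite chain that jumps from $0$ to $L-1$ or $L$ with equal probability. Its mean is $\mu'=1/(L+\frac12)$ and its asymptotic variance is $\mu'^3/4$. For large $L$, by consistency, the event in question has probability tending to one under this chain. Every path of length $n$ of the finite chain is at least $(2p_L)^{n/L+1}$ times as likely under the original chain. So the lower limit is at least $L^{-1}\log(2p_L)$, which tends to zero as $L\to\infty$.

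(ii) Let $a=\lfloor L^{2/3}\rfloor$, and concatenate independent words of signs. With probability $1/2$ a word is uniform among those of length $2L$ and sum $2a$. Otherwise it is uniform among those of length $2L+1$ and sum $2a+1$.

The result is a function of an irreducible aperiodic finite chain, whose state is the current word and the position in it. Its mean is asymptotic to $L^{-1/3}$ and its asymptotic variance is at most $1/(8L)$. For large $L$ the event in question therefore has probability tending to one.

Given the types of the words, the output consists of fair signs conditioned on an event of probability at least $\exp\{-cL^{1/3}(n/L+1)\}$, with $c$ an absolute constant. The lower limit for fair signs is thus at least $-cL^{-2/3}$. Let $L\to\infty$. □

## 5. Proofs of Theorems 2.1 and 2.2 and of Proposition 2.1

PROOF OF THEOREM 2.1. Let $A$ be a sublevel set of $U$, so large that $|\bar F|\le\varepsilon U/(3r)$ off $A$ and $|\pi(\bar F\,|\,A)|\le\varepsilon/3$. The function $f=\bar F-\pi(\bar F\,|\,A)$ is bounded on $A$. On the event in the theorem, the sum of $f$ over the visits to $A$ in $[1,n]$ exceeds $n\varepsilon/3$ in absolute value.

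Let $Q_A$ be the trace kernel on $A$. In the minorization of $A$ we may increase $m_0$ so that $\varphi(A)>0$. For $x\in A$ and $A'\subset A$,
$$\sum_{j=1}^{m_0}Q_A^j(x,A')\ge P^{m_0}(x,A')\ge\gamma\varphi(A').$$
So $\bar Q=m_0^{-1}\sum_{j=1}^{m_0}Q_A^j$ satisfies Doeblin's condition. (So does $\sum_{j\ge1}2^{-j}Q_A^j$, which justifies the coin tossing mentioned after (A1).) Hence $(I-\bar Q)w=f$ has a bounded solution. Since $I-\bar Q$ is the product of $I-Q_A$ and a polynomial in $Q_A$, the equation $(I-Q_A)w=f$ has a bounded solution too.

As in [13], the partial sums of $f$ along the trace chain are now a martingale with bounded increments, plus a bounded term. Apply the maximal Azuma–Hoeffding inequality to the first $n$ of them. □

We next collect some consequences of (A1). The numbers $\rho_b$ decay geometrically. By Ibragimov's covariance inequality for $\phi$-mixing sequences [4], functions of two stationary excursions that are $h\ge1$ apart satisfy
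$$|\operatorname{Corr}|\le2\rho_{h-1}^{1/2},\tag{5.1}$$
where $\rho_0:=1$. Likewise $Q^k$ has norm at most $2\rho_k^{1/2}$ on the centered functions in $L^2(\pi_C)$.

By Kac's formula, $u(z)=E_z\xi_1$ has $\pi_C$-mean zero. If $E\xi_1^2<\infty$, then $g_*=\sum_{k\ge0}Q^ku$ lies in $L^2(\pi_C)$, and
$$D_j=\xi_j+g_*(Z_j)-g_*(Z_{j-1})$$
is a stationary ergodic sequence of martingale differences. It follows that $\sigma^2=\pi(C)ED_1^2$.

For a given $b$, let $B_i$ be the path from time $\tau_{(i-1)b}$ to time $\tau_{ib}$. Let $L_i$ be its length and $Y_i=\xi_{(i-1)b+1}+\cdots+\xi_{ib}$ its sum. Write
$$\beta=EL_1=b/\pi(C),\qquad\nabla_ig=g(Z_{ib})-g(Z_{(i-1)b}),\qquad\Delta=\hat S_n-\mu .$$
Then
$$R_i(g)=Y_i-\Delta L_i+\nabla_ig,\qquad R_0+\sum_{i=1}^m(Y_i-\Delta L_i)=0.\tag{5.2}$$

The first lemma says that long batches concentrate almost as independent ones do.

**Lemma 5.1.** *Let $0<\delta<1$ and $a_\delta=e^{-16/\delta}/8$, and suppose that $\rho_b\le a_\delta$. Let $f$ take values in $[0,1]$, and put $p=Ef(B_1)$. For all $x$, $k\ge1$ and $t\ge4/\delta$:*

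(a) $\Pr_x\{|\sum_{i\le k}f(B_i)-kp|>\delta kp+44t/\delta\}\le12e^{-3t}$;

(b) *if $kp\le a_\delta t$, then* $\Pr_x\{\sum_{i\le k}f(B_i)>\delta t\}\le6e^{-3t}$.

PROOF. The odd batches and the even batches each form a Markov chain whose kernel $R$ is within $\rho_b$, in total variation, of the stationary batch law. The function $w=\sum_{j\ge1}(R^jf-p)$ therefore satisfies $|w|\le2\rho_b$ and $R(f+w)=w+p$.

Let $\lambda\in\mathbb R$ and $\alpha=e^\lambda-1$, and let $\theta\in(0,1]$ satisfy $8\rho_b|\alpha|\le\theta$. Put $a=\alpha+\theta|\alpha|$ and $h=1+aw$. Then $|h-1|\le\theta/2$, and $e^{\lambda f}h\le(1+\alpha f)h\le h+af$. Hence
$$R(e^{\lambda f}h)\le h+ap\le h\exp\{(\alpha+3\theta|\alpha|)p\}.$$
Let $\Sigma$ be the sum of $f$ over $k'$ steps of either chain, its initial state excluded. Iterating the last inequality gives
$$E_xe^{\lambda\Sigma}\le3\exp\{k'(\alpha+3\theta|\alpha|)p\}.$$

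For (a), take $\theta=\delta/7$ and $\lambda=\pm\theta$, so that $\alpha+3\theta|\alpha|\le\lambda+7\theta^2$. Then $|\Sigma-k'p|\le\delta k'p+21t/\delta$, except with probability $6e^{-3t}$.

For (b), take $\theta=1$ and $\lambda=16/\delta$. The moment bound is at most $3e^t$, so $\Sigma\le\delta t/4$ except with probability $3e^{-3t}$.

In both cases add the two chains. The omitted batches $B_1$ and $B_2$ contribute at most $2$. □

The second lemma says that no correction removes an appreciable part of the variance of a long batch.

**Lemma 5.2.** *Assume (A1) and (A2), and let $\delta\in(0,1)$. For every sufficiently large $b$ there are $J,\delta_0>0$ such that, for all measurable $g$, the function*
$$f_g(B_1)=\min\{(|Y_1+\nabla_1g|-\delta_0L_1)_+^2,\ J\}$$
*has mean at least $(1-\delta)\beta\sigma^2$.*

PROOF. Let $\mathcal N$ be standard normal. Choose $J_0$ so that $\psi(y)=\min\{y^2,J_0\}$ satisfies $E\psi(\sigma\mathcal N)>(1-\delta/2)\sigma^2$.

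Put $a=\lfloor b^{1/4}\rfloor$ and $Y'=\xi_{a+1}+\cdots+\xi_{b-a}$. Then $\|Y_1-Y'\|_2=o(\sqrt\beta)$, and $Y'/\sqrt\beta\Rightarrow\sigma\mathcal N$ by the martingale CLT. The law of $(Z_0,Y',Z_b)$ is within $2\rho_a$ of the product of its marginals. Since $\psi$ is bounded and Lipschitz, uniformly in $g$ we have
$$E\psi\Big(\frac{Y_1+\nabla_1g}{\sqrt\beta}\Big)\ge\inf_{c\in\mathbb R}E\psi(\sigma\mathcal N+c)-o(1)=E\psi(\sigma\mathcal N)-o(1).$$
The equality holds because $\mathcal N$ is symmetric and unimodal.

Take $J=J_0\beta$. Subtracting $\delta_0L_1$ lowers the mean by at most $2\sqrt J\delta_0\beta$, which is at most $\delta\beta\sigma^2/2$ for small $\delta_0$. □

PROOF OF THEOREM 2.2(ii)–(iv). Fix $\delta\in(0,1/10)$. Fix $b$ so large that Lemma 5.2 applies and $\rho_b\le\delta a_\delta/1600$. Let $0<\varepsilon\le\varepsilon_0$ and $t=n\varepsilon^2/2$.

We may assume $t\ge4/\delta$, since smaller values are absorbed in $K$. By taking $\varepsilon_0$ small we can then make both $n$ and $n/t$ as large as we wish. We do so without further comment; in particular $b\le k_n$. Terms $o(\cdot)$ refer to $\varepsilon\to0$ and are uniform in $n$ and $x$.

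Put $m_-=\lfloor(1-\delta)n/\beta\rfloor$, $m_+=\lceil(1+\delta)n/\beta\rceil$, and
$$\mathcal E_n=\{m_-\le m\le m_+\}.$$
We work on $\mathcal E_n$. In the steps below we discard finitely many events, each of probability at most an absolute constant times $e^{-t}$.

*Step 1. Few batches are large.* Since $EY_1^2<\infty$, we can choose $H=H(\varepsilon)\to\infty$ with
$$\varepsilon H\to0,\qquad E[Y_1^2;|Y_1|>H]=o(\varepsilon^2H^2).$$
Call batch $i$ *large* if $|Y_i|>H$ or $L_i>\varepsilon^{-2}$. This has stationary probability $o(\varepsilon^2)$. By Lemma 5.1(b), at most $\delta t$ of the first $m_+$ batches are large.

*Step 2. The other batches fill the run.* Choose $J_1$ with $E\min\{L_1,J_1\}\ge(1-\delta)\beta$. Lemma 5.1(a) gives $\sum_{i\le m_-}\min\{L_i,J_1\}\ge(1-4\delta)n$. Consequently, for every set $I$ of at most $t$ indices,
$$\sum_{i\le m,\ i\notin I}L_i\ge(1-5\delta)n.\tag{5.3}$$

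*Step 3. The truncated sum.* Let $Y_i^H=Y_i\mathbb I_{\{|Y_i|\le H\}}$. Since $EY_1=0$, we have $|EY_1^H|=o(\varepsilon)$. Define
$$g_H=\sum_{j\ge0}Q^{jb}\big(E_\cdot Y_1^H-EY_1^H\big),\qquad d_i=Y_i^H-EY_1^H+\nabla_ig_H .$$
Both $|g_H|$ and $|d_i|$ are $O(H)$, and the $d_i$ are martingale differences from every initial state. As $\varepsilon\to0$, $d_1\to D_1+\cdots+D_b$ in $L^2$, so $Ed_1^2\to\beta\sigma^2$.

The conditional variance of $d_i$ is a function of $Z_{(i-1)b}$ that is $O(H^2)$. By Lemma 5.1(a), the sum of the first $m_+$ conditional variances is at most
$$(1+\delta)m_+Ed_1^2+O(H^2t)\le(1+3\delta)n\sigma^2 .$$
Freedman's inequality [11] concerns a martingale with increments bounded by $H'$. It says that the martingale reaches $\pm y$ while its predictable variation is at most $v$ with probability at most $2\exp\{-y^2/[2(v+H'y/3)]\}$. With $y=(1+2\delta)\sigma n\varepsilon$ we have $H'y=o(n)$, so this probability is at most $2e^{-t}$. The centering and the boundary terms contribute $o(n\varepsilon)$. Hence
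$$\Big|\sum_{i\le m}Y_i^H\Big|\le(1+3\delta)\sigma n\varepsilon.\tag{5.4}$$

*Step 4. The fitted correction is rarely far from its median.* Let $\mathcal G_n'$ consist of the functions in $\mathcal G_n$ with values in $n^{-1}\mathbb Z$. It has at most $e^{\sqrt n}$ elements. Rounding the minimizer in (2.1) for our $b$, we obtain a random $g\in\mathcal G_n'$ with
$$R_0^2+\sum_{i\le m}R_i(g)^2\le\Lambda^2,\qquad\Lambda:=\sqrt n\,\hat\sigma_n+1.\tag{5.5}$$
We claim that there are numbers $c\in[-k_n,k_n]$ and $q\ge0$ with the following two properties. First,
$$q\le\Lambda/\sqrt t+\varepsilon^{-1}+|\Delta|\varepsilon^{-2}.\tag{5.6}$$
Second, calling $z$ *high* when $|g(z)-c|>q$, at most $\delta t$ of the first $m$ batches have both endpoints high.

If $t\le\sqrt n$, then $k_n\le\varepsilon^{-1}$. We take $c=0$ and $q=k_n$, and no point is high.

Suppose that $t>\sqrt n$, and consider first a fixed $g\in\mathcal G_n'$. Let $c$ be a $\pi_C$-median of $g$, and let $p=400t/(\delta m_-)=O(\varepsilon^2)$. Choose $q\ge0$ with
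$$\pi_C\{|g-c|>q\}\le p\le\pi_C\{|g-c|\ge q\}.$$

A stationary batch has both endpoints high with probability at most $p(p+\rho_b)$. By the choice of $b$, we have $m_+p(p+\rho_b)\le a_\delta t$. So Lemma 5.1(b) gives the second property.

From any starting point, a batch ends in a prescribed one of the sets $\{g\le c\}$ and $\{g\ge c\}$ with probability at least $1/2-\rho_b\ge1/4$. Thus $|\nabla_1g|\ge q$ has stationary probability at least $p/4$. By Lemma 5.1(a), at least $2t$ of the first $m_-$ batches have $|\nabla_ig|\ge q$.

These two conclusions fail with probability at most $18e^{-3t}$. Since $t>\sqrt n$, a union bound makes them hold for all of $\mathcal G_n'$, and so for the random $g$ in (5.5). At least $t$ of the $2t$ batches just found are not large, and each of these has $|R_i(g)|\ge q-\varepsilon^{-1}-|\Delta|\varepsilon^{-2}$. Comparing with (5.5) gives (5.6).

*Step 5. Telescoping.* Cut the sequence of batches $1,\dots,m$ at every endpoint that is not high. This divides it into groups of consecutive batches. Let $I$ be the union of the groups that contain a large batch.

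There are at most $\delta t$ such groups. Within a group, every batch except the first and the last has both endpoints high. Therefore $|I|\le3\delta t$.

The terms $\nabla_ig$ telescope within each group. At the ends of a group, $g$ is within $q$ of $c$, except possibly at $Z_0$ and $Z_{mb}$. So
$$\Big|\sum_{i\in I}\nabla_ig\Big|\le2\delta tq+4k_n .$$
By (5.5) and the Cauchy–Schwarz inequality,
$$\Big|R_0+\sum_{i\in I}R_i(g)\Big|\le2\sqrt{\delta t}\,\Lambda .$$
Outside $I$ we have $Y_i=Y_i^H$, and $|I|H=o(n\varepsilon)$. Hence (5.4) gives
$$\Big|\sum_{i\le m,\ i\notin I}Y_i\Big|\le(1+4\delta)\sigma n\varepsilon .$$

By (5.2),
$$\Delta\sum_{i\le m,\ i\notin I}L_i=\sum_{i\le m,\ i\notin I}Y_i+R_0+\sum_{i\in I}R_i(g)-\sum_{i\in I}\nabla_ig .$$
Inserting the three bounds above, together with (5.3) and (5.6), yields
$$(1-5\delta)n|\Delta|\le(1+4\delta)\sigma n\varepsilon+(2\sqrt\delta+2\delta)\sqrt t\,\Lambda+\delta n\varepsilon+\delta n|\Delta|+4k_n .$$
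Now $\sqrt t=\varepsilon\sqrt{n/2}$, and $n\varepsilon\ge\sqrt n$. It follows that
$$(1-6\delta)|\Delta|\le\varepsilon\big[(1+4\delta)\sigma+2\delta+3\sqrt\delta\,\hat\sigma_n\big].\tag{5.7}$$

*Step 6. The variance estimate is not too small.* Apply Lemma 5.1(a) to $f_g/J$, with $\max\{t,\sqrt n\}$ in place of $t$, and take a union bound over $\mathcal G_n'$. By Lemma 5.2,
$$\sum_{i\le m_-}f_g(B_i)\ge(1-4\delta)n\sigma^2\qquad\text{for all }g\in\mathcal G_n' .$$
If $|\Delta|\le\delta_0$, then $R_i(g)^2\ge f_g(B_i)$, and (5.5) gives
$$\hat\sigma_n\ge(1-3\delta)\sigma.\tag{5.8}$$
If $|\Delta|>\delta_0$, then for small $\varepsilon_0$ the inequality (5.7) forces $\hat\sigma_n\ge\sigma$. So (5.8) holds in both cases.

*Step 7. Conclusion.* By (5.7) and (5.8), $|\Delta|\le(1+\omega)\varepsilon\hat\sigma_n$, where $\omega=\omega(\delta,\sigma)\to0$ as $\delta\to0$. We have shown that, for all $x$, $n$ and $\varepsilon\le\varepsilon_0$,
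$$\Pr\nolimits_x\Big(\mathcal E_n\cap\big\{|\Delta|>(1+\omega)\varepsilon\hat\sigma_n\ \text{ or }\ \hat\sigma_n<(1-3\delta)\sigma\big\}\Big)\le Ke^{-n\varepsilon^2/2}.\tag{5.9}$$

For large $n$, the event $\mathcal E_n$ occurs whenever the average of $\mathbb I_C(X_k)$ is within $\delta\pi(C)/2$ of $\pi(C)$. Theorem 2.1, applied to $\mathbb I_C$, gives
$$\Pr\nolimits_x(\mathcal E_n^c\cap\{\hat T_n\le r\})\le Ke^{-cn}.$$
Reduce $\varepsilon_0$ so that $\varepsilon_0^2\le2c$. Part (ii) follows on choosing $\delta$ small and rescaling $\varepsilon$. Part (iii) follows on taking $\varepsilon=\varepsilon_0$.

For a geometrically ergodic chain, averages of bounded functions concentrate exponentially under $\Pr_\pi$ [8]. Then $\Pr_\pi(\mathcal E_n^c)\le Ke^{-cn}$ without any screen, which gives (iv). □

PROOF OF THEOREM 2.2(i). By (A1), the excursions can be coupled with a stationary sequence of excursions so that the two agree from some finite index on. Altering finitely many excursions changes the Euclidean norm of the vector of batch sums by $O_P(1)$, uniformly in $b$. We may therefore treat the excursions as stationary.

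The stretch before $\tau_0$ has length and sum $O_P(1)$. So does the incomplete excursion at time $n$, because $P^k(x,\cdot)\to\pi$ in total variation. The number of excursions completed by time $n$ is $\pi(C)n+o_P(n)$, and $\max_{j\le n}|g_*(Z_j)|=o_P(\sqrt n)$. The invariance principle for the martingale $\sum D_j$ now gives $\sqrt n\Delta\Rightarrow N(0,\sigma^2)$.

Since $\Pr_x(\mathcal E_n)\to1$, (5.9) gives $\hat\sigma_n\ge\sigma-o_P(1)$. It remains to prove the reverse inequality.

Fix $\eta>0$. Choose a step function $g$, belonging to $\mathcal G_n$ for all large $n$, with $\|g-g_*\|_2\le\eta$. Put $A_j=\xi_j+g(Z_j)-g(Z_{j-1})$. Then for every $b$,
$$\|A_1+\cdots+A_b\|_2\le\sqrt b\,(\|D_1\|_2+2\eta).$$
Let $H=n^{1/10}$. Write $A_j=A_j'+A_j''$, where $A_j'$ is the centered version of $A_j\mathbb I_{\{|A_j|\le H\}}$. Then $\|A_1''\|_2\to0$ and $\|A_1''\|_1=O(1/H)$. With probability tending to one, at most $M=\lceil(1+\eta)\pi(C)n\rceil$ excursions are completed by time $n$.

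Consider the sum of the squared batch sums of $A'$ over the first $\lfloor M/b\rfloor$ batches. By (5.1), its mean is at most $M(\|D_1\|_2+2\eta+o(1))^2$ and its variance is $O(nb^3H^4)$, uniformly in $b$. These variances add up to $o(n^2)$ over $b\le k_n$. So all these sums are simultaneously within $o_P(n)$ of their means.

The corresponding sums for $A''$ are all bounded by
$$\Gamma=\sum_{j,j'\le M,\ |j-j'|<k_n}|A_j''A_{j'}''| .$$
By (5.1), $E\Gamma=O(n\|A_1''\|_2^2+nk_n\|A_1''\|_1^2)=o(n)$.

Excursion lengths are integrable and $k_n=o(n)$. Hence any $k_n$ consecutive excursions among the first $M$ have total length $o_P(n)$, uniformly. It follows that $\Delta^2\sum_iL_i^2\le n\Delta^2\max_iL_i=o_P(n)$, uniformly in $b$.

Finally, $R_0$ involves fewer than $k_n$ complete excursions. Their $\xi_j$ add up to at most $2Hk_n+\sqrt\Gamma+2\|g\|_\infty$ in absolute value, so $R_0=o_P(\sqrt n)$ uniformly in $b$. The triangle inequality now gives
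$$\hat\sigma_n^2\le(1+\eta)\pi(C)(\|D_1\|_2+2\eta)^2+o_P(1).$$
Let $\eta\to0$. □

PROOF OF PROPOSITION 2.1. The preceding proof shows that $E\xi_1^2<\infty$ implies the CLT with variance $\sigma^2$. It therefore suffices to show that $E\xi_1^2<\infty$ whenever $\bar S_n/\sqrt n$ is tight under $\Pr_\pi$, where $\bar S_n=n\Delta$.

The minorization of $C$ gives $\pi\ge\gamma\pi(C)\varphi$, so tightness also holds under $\Pr_\varphi$. Moreover, $E_x\sum_{k=1}^{m_0}|\bar F(X_k)|$ is bounded on $C$. Hence there is $y$ such that
$$\Pr\nolimits_x\{|\bar S_k|\le y\sqrt n\}\ge\gamma/2\qquad\text{for all }x\in C,\ k\le n .$$
By the strong Markov property, for every $v>0$,
$$\Pr\nolimits_\pi\Big\{\max_{j:\,\tau_j\le n}|\bar S_{\tau_j}|>(y+v)\sqrt n\Big\}\le\frac2\gamma\Pr\nolimits_\pi\{|\bar S_n|>v\sqrt n\}.$$

By hypothesis $u$ is bounded, and so $g_*$ is bounded. Thus $M_j=D_1+\cdots+D_j$ is an integrable martingale. Since $\tau_n/n\to1/\pi(C)$, the sequence $\max_{j\le n}|M_j|/\sqrt n$ is tight. Choose $v$ so that $\max_{j\le n}|M_j|\le v\sqrt n$ with probability at least $1/2$, for all $n$.

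The number of $j\le n$ with $|D_j|>2v\sqrt n$ is then zero with probability at least $1/2$. By (5.1), its variance is at most a constant times its mean. By Chebyshev's inequality its mean is therefore bounded in $n$. This says that $\Pr\{|D_1|>z\}=O(z^{-2})$.

Let $T$ be the first $j$ with $|M_j|>v\sqrt n$, or $T=n$ if there is no such $j\le n$. Then
$$E|M_T|\le2v\sqrt n+nE[|D_1|;|D_1|>v\sqrt n]=O(\sqrt n).$$
Burkholder's weak-type inequality [5] states that $z\Pr\{\sum_{j\le T}D_j^2>z^2\}\le3E|M_T|$. Since $\Pr\{T=n\}\ge1/2$, the average $n^{-1}\sum_{j\le n}D_j^2$ stays below a fixed constant with probability at least $1/4$. The ergodic theorem gives $ED_1^2<\infty$, and hence $E\xi_1^2<\infty$. □
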